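# An Algorithmic Classification of Structurally Stable Surface Diffeomorphisms via Invariant Curves

Claude

*Autonomous unpublished manuscript*

# Introduction

## Abstract

We prove that topological conjugacy is decidable for structurally stable diffeomorphisms of closed surfaces. The conjugacy is required on the whole surface. Non-trivial attractors and repellers, arbitrary heteroclinic intersections and non-orientable surfaces are all allowed. As a consequence, the conjugacy classes can be listed without repetition, and the place of a diffeomorphism in the list can be computed from its $C^1$ approximations.

## The classification problem for Smale diffeomorphisms

A *Smale diffeomorphism* of a closed connected surface is a $C^1$ diffeomorphism satisfying Axiom A and strong transversality. By the theorems of Robbin, Robinson and Mañé [R1, R2, Ma], these are exactly the $C^1$ structurally stable diffeomorphisms. They fall into countably many topological conjugacy classes, and describing these classes is the two-dimensional case of Smale's program [Sm]. We divide the problem as Cruz Diaz does for pseudo-Anosov homeomorphisms [CD].

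**Problem.**

1. **Finite presentation.** Represent every conjugacy class by a finite object.
2. **Realization.** Enumerate the objects that represent Smale diffeomorphisms.
3. **Algorithmic decidability.** Decide whether two such objects represent the same class.

The theory of geometric types answers these questions for one basic piece of saddle type, on an invariant neighborhood of that piece. The first project proposed in [CD] is to complete the classification of all Smale diffeomorphisms of surfaces, including their attractors and repellers. We solve the three problems in that generality. The substance lies in the third.

## Presentation of results

### Finite presentations and algorithmic decidability

A *presentation* is a pair $(S,Q)$. Here $S\subset\mathbb R^d$ is a compact connected nonsingular algebraic surface, given by equations with real algebraic coefficients, and $Q:\mathbb R^d\to\mathbb R^d$ is a polynomial map with rational coefficients. We require that $Q(S)$ lie in a tubular neighborhood of $S$, and that $f=\pi_S\circ Q|_S$ be a diffeomorphism, where $\pi_S$ is the nearest point retraction.

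Every closed surface has such a model. By polynomial approximation and structural stability, every Smale diffeomorphism is conjugate to a presented one. No Markov partition or other dynamical information is supplied with a presentation.

**Theorem A.** *There is an algorithm that takes presentations of two Smale diffeomorphisms of closed surfaces and decides whether they are topologically conjugate. For oriented surfaces, it also decides whether an orientation preserving conjugacy exists.*

### A complete conjugacy invariant

Remove the basins of the periodic sinks and sources of $f$. What remains is a compact hyperbolic set $K$, the *core*. It contains every other basic piece, including the non-trivial attractors and repellers.

Take the stable and unstable curves of all saddle points of period at most $N$, with $N$ large. Their intersection points form a countable set, ordered along each curve and permuted by $f$. We also record the sense of each crossing, and which separatrices are neighbors as they fall into a sink. We call this structure the *web* of $f$ (Definition 2.1).

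**Theorem B.** *Two Smale diffeomorphisms with non-empty cores are topologically conjugate if and only if their webs, for a common admissible $N$, are isomorphic. Every isomorphism of webs is induced by a conjugacy.*

Theorem A follows by running two searches at once. If the webs are not isomorphic, a finite part of them shows it. If the diffeomorphisms are conjugate, shadowing gives a finite certificate for a conjugacy of the cores. The proof of Theorem B shows that a certified conjugacy of the cores extends to the surfaces.

### The realization problem and the list of classes

**Theorem C.** *There is a computable sequence $f_1,f_2,\dots$ of presented Smale diffeomorphisms such that every Smale diffeomorphism $f$ of a closed surface is conjugate to exactly one $f_j$. The index $j$ is computable from a presentation of $f$. It is also computable from any sequence of presentations whose $i$-th term is within $C^1$ distance $2^{-i}$ of $f$, by reading finitely many terms.*

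## Other classifications

### Bonatti, Langevin, Jeandenans and Béguin

Bonatti and Langevin [BL] proved that the geometric type of a Markov partition determines the dynamics on the domain of a saturated set of saddle type. They also studied the gluing of domains and the information contained in the pattern of invariant curves. Theorem B is a statement of this kind, and without attractors and repellers it is close to their results. We give a direct proof that treats all cores alike.

Realizable geometric types were characterized by Bonatti, Jeandenans and Béguin [BL, B1]. Béguin's algorithm [B2] decides whether two geometric types describe the same saddle basic piece. It is the closest predecessor of Theorem A. It compares neighborhoods of basic pieces, whereas Theorem A compares the global dynamics.

### Attractors and pseudo-Anosov homeomorphisms

Zhirov [Zh] gave complete combinatorial invariants for an individual one-dimensional attractor. Grines [Gr] classified a family of structurally stable diffeomorphisms having such attractors. Gradient-like diffeomorphisms are treated algorithmically in [GMPZ]. Cruz Diaz [CD] carried Béguin's algorithm over to generalized pseudo-Anosov homeomorphisms. Our Lemma 5.5 extends the finiteness of orbits of first intersection points used in [B2, CD].

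### Borrowed tools

Lemma 1.2 goes back to Newhouse and Palis [NP], and Lemma 1.4 to de Melo [dM]. Orbit spaces of basins are used as in [BGL]. The averaging in Lemma 3.2 is Fuller's device [Fu].

## Some questions

We obtain no useful bound on the running time. What is the complexity of the problem when the input is given by Markov partitions? It would also be interesting to find an analogue of Lemma 5.5 for saddle sets of three-dimensional flows.

# 1. Preliminaries

Except in Chapter 4 and in the proof of Theorem C, diffeomorphisms are $C^\infty$. By structural stability this is no restriction in Theorem B. Each statement has a counterpart obtained by reversing time, which we use freely.

## 1.1. The core

The words *sink* and *source* always refer to periodic points. Let $B^+$ be the union of the basins of the sinks, with the sinks removed. Define $B^-$ likewise for the sources. Let $K$ be the set of points lying in no basin of a sink or a source, and put $W^s=W^s(K)$ and $W^u=W^u(K)$. We use the following standard facts [Sm; BL, Chapter 1; KH].

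* The set $K$ is compact and hyperbolic, with one-dimensional bundles $E^s$ and $E^u$.
* The complement $S^\circ$ of the sinks and sources equals both $B^+\sqcup W^s$ and $B^-\sqcup W^u$. Moreover $W^s\cap W^u=K$.
* The sets $W^s,W^u$ are closed laminations of $S^\circ$. Near $K$ they are unions of local leaves of points of $K$. For close points $x,y\in K$, the local leaves $W^s_{\rm loc}(x)$ and $W^u_{\rm loc}(y)$ meet in one point of $K$, their *bracket*.
* The action of $f$ on $B^\pm$ is free, proper and cocompact. In the closed surfaces $T^\pm=B^\pm/f$, the sets $W^u\setminus K$ and $W^s\setminus K$ project to compact laminations $L^u\subset T^+$ and $L^s\subset T^-$.

In Chapters 1–3, lengths are measured with a metric on $S^\circ$ that is adapted to $K$ and $f$-invariant near the punctures. We write $d^s,d^u$ for distances along leaves. This metric is complete, and $f^{\pm1}$ are Lipschitz. Stable arcs of bounded length through points of $K$ shrink uniformly under forward iteration.

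By the *invariant metric* on $B^\pm$ we mean a second metric, lifted from $T^\pm$.

**Lemma 1.1.** *Let $x_n\in B^+$ converge to $x\in W^s$. After passing to a subsequence, there are $t_n\to+\infty$ such that $f^{t_n}x_n$ converges to some $y\in W^u\setminus K$. For each neighborhood $U$ of $K$ there is $T$ such that $f^tx_n\in U$ for $T\le t\le t_n-T$ and $n$ large.*

*Proof.* Cocompactness gives $f^{t_n}x_n\to y\in B^+$. Since $x$ is neither a sink nor in $B^+$, we have $t_n\to+\infty$. If $y$ were in $B^-$, the points $x_n$ would approach the sources. Hence $y\in W^u$. The orbit segments avoid fixed small neighborhoods of the sinks and sources, and $K$ is the maximal invariant set of the complement of those neighborhoods. Compactness gives the last assertion. ∎

## 1.2. Gaps and free separatrices

A *direction* at $x\in K$ is an orientation of $E^s_x$ or of $E^u_x$, identified with a unit vector. Directions can be *transported* between two points of $K$ on one leaf: a tangent direction follows the leaf, and a transverse direction stays on the same side of it.

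A *$u$-gap* is a component of $\ell\setminus K$, where $\ell$ is an unstable leaf with its leaf topology. It has one or two endpoints in $K$.

**Lemma 1.2.**

1. *For each $\varepsilon>0$, the endpoints of the $u$-gaps of length at least $\varepsilon$ lie in finitely many local stable leaves.*
2. *There are finitely many $u$-gaps with one endpoint. Each is a separatrix of a periodic point, called a* free separatrix.
3. *Each endpoint of a $u$-gap $\alpha$ lies on the stable leaf of the origin of a free unstable separatrix $\sigma$, and the iterates of $\alpha$ accumulate on $\sigma$.*

*Proof.* Take three very close points of $K$ on distinct local stable leaves. The local unstable leaf of the middle one meets the other two stable leaves on opposite sides. So the middle point does not bound a gap of length $\varepsilon$. Covering $K$ by finitely many small sets proves (1).

Let $x$ be an endpoint of $\alpha$. The lengths of the forward iterates of $\alpha$ are bounded below. By (1), the stable leaf of $x$ is periodic, so it contains a periodic point $p$. By local product structure, $p$ bounds a $u$-gap $\sigma$ on the same side of this leaf. That gap is invariant under a power of $f$, hence is a whole separatrix. The iterates of $\alpha$ with endpoint near $p$ on this side contain half of a local unstable leaf, so they accumulate on $\sigma$.

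If $\alpha$ has one endpoint, all its iterates have infinite length. By (1), the full orbit of $x$ stays in compact arcs of periodic stable leaves. This forces $x=p$. Finiteness follows from (1), since a leaf contains at most one periodic point. ∎

**Lemma 1.3.** *If $K\ne\emptyset$, every component of $B^+$ contains a free unstable separatrix.*

*Proof.* The frontier of the basin of a sink consists of sources and points of $W^s$. If it contained only sources, the basin would be open and closed in the complement of the sources, and $K$ would be empty. So it meets $W^s$. By Lemma 1.1, the corresponding component of $T^+$ meets $L^u$. Now apply Lemma 1.2(3). ∎

Each component of $B^+$ is an open annulus. Its free separatrices are disjoint properly embedded lines joining its two ends, so they cut it into *strips*. A *sided* free separatrix is one with a chosen side, specified by a stable direction at its origin. Two sided free unstable separatrices are *adjacent* if they are the two sides of one strip.

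## 1.3. Invariant foliations

**Lemma 1.4.** *The lamination $W^s$ extends to an invariant foliation $\mathcal F^s$ of an invariant open neighborhood of $W^s$. It is tangent to a continuous line field. Off $W^s$, it is the lift of a smooth foliation of a neighborhood of $L^u$, transverse to $L^u$.*

*Proof.* Choose a smooth line field near $L^u$ transverse to $L^u$, and lift it to $B^+$. On $W^s$ take the tangent line field. By Lemma 1.1, the union of the two domains is open.

In the notation of that lemma, the line at $f^{t_n}x_n$ converges to a line transverse to the unstable leaf of $y$. By the inclination lemma, its pullback to $x_n$ converges to the stable line at $x$. Thus the field is continuous.

Near $K$ the field is contracted by $Df$. A short integral curve through a point of $W^s$ near $K$ therefore stays short under forward iteration, and so lies in a stable leaf. By invariance, no integral curve leaves $W^s$. Hence the field is uniquely integrable. ∎

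The foliations $\mathcal F^s,\mathcal F^u$ are transverse near $K$. Around $k\in K$ they give *box coordinates*
$$x=(a,b)\in W^s_{\rm loc}(k)\times W^u_{\rm loc}(k),$$
in which $f$ acts as a product. Their leaves in a box are called *plaques*. We have $x\in W^u$ exactly when $a\in K$, and $x\in W^s$ exactly when $b\in K$.

# 2. Webs and ordered conjugacies

The aim of this chapter is to pass from a purely combinatorial correspondence to a homeomorphism of the cores.

## 2.1. The web

Let $P$ be the set of periodic points of $K$ of period at most $N$. We call $N$ *admissible* if $P$ meets every basic piece in $K$ and contains the origins of all free stable and unstable separatrices. All large $N$ are admissible. Put
$$X=W^s(P)\cap W^u(P).$$

The stable set of a periodic orbit is dense in the stable set of its basic piece. Hence $W^s(P)$ is dense in $W^s$, and likewise for unstable sets. Taking brackets, we see that $X$ is dense in $K$, and that a separatrix of a point of $P$ is free exactly when it contains no point of $X$.

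**Definition 2.1.** An *ordered bijection* $\varphi$ between invariant subsets of $K_f$ and $K_g$ is a bijection of points, together with bijections from the stable and unstable directions at each $x$ to those at $\varphi x$, such that:

* $\varphi$ commutes with the dynamics, on points and on directions;
* two points $x,y$ share a stable, respectively unstable, leaf if and only if their images do;
* in that case, $\varphi$ sends the direction at $x$ pointing toward $y$ to the direction pointing toward $\varphi y$, and commutes with transport from $x$ to $y$.

An *ordered conjugacy* is an ordered bijection $K_f\to K_g$ that is a homeomorphism on points and on directions.

Ordered conjugacies and ordered bijections $X_f\to X_g$ both match the sided free separatrices. We call them *compatible* if they preserve adjacency. An *isomorphism of webs* is a compatible ordered bijection $X_f\to X_g$.

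A conjugacy of the surfaces maps local leaves to local leaves, so it induces a compatible ordered conjugacy. A compatible ordered conjugacy restricts to an isomorphism of webs.

**Remark 2.2.** Suppose a conjugacy of cores is equipped with a continuous equivariant action on directions. It preserves leaves. It also preserves transport, because two points on a leaf can be brought close together by iteration. It is therefore ordered as soon as the pointing condition holds for one iterate of each pair.

## 2.2. Order implies continuity

**Proposition 2.3.** *Every ordered bijection $\varphi:X_f\to X_g$ extends to an ordered conjugacy.*

*Proof.* We first find a constant $C$ such that, for $x,y\in X_f$,
$$d^u(x,y)\le1\quad\Longrightarrow\quad d^u(\varphi x,\varphi y)\le C.\tag{1}$$

In each stable leaf of $P_g$ choose a compact arc, possibly a point, with endpoints in $X_g$. Let $J_g$ be their union. By density and Lemma 1.2, we can arrange that:

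* every point of $K_g$ is within unstable distance $1$ of $J_g$;
* $J_g$ contains the endpoints of all $u$-gaps of length at least $1$.

Let $J_f$ be the union of the corresponding arcs for $f$. By compactness and transversality, distinct points of $J_f$ on one unstable leaf are at unstable distance at least some $\eta>0$.

Let $\alpha=[x,y]^u$ have length at most $1$, and put $\alpha'=[\varphi x,\varphi y]^u$. The arc $\alpha$ meets $J_f$ at most $M=1+\lceil1/\eta\rceil$ times. All these intersections lie in $X_f$, so $\alpha'$ meets $J_g$ at most $M$ times. Every point of $K_g\cap\alpha'$ is within distance $1$ of such an intersection or of an endpoint of $\alpha'$. Thus $\alpha'$ is covered by at most $M+2$ arcs of length $2$ and at most $M+1$ gaps.

Let $\beta'\subset\alpha'$ be a gap. Its endpoints lie in $X_g$, so it corresponds to an arc $\beta\subset\alpha$. There is $n_0$, independent of $\alpha$, such that $f^{-n_0}\beta$ has length less than $\eta$. Its endpoints are then not both in $J_f$. So the endpoints of the gap $g^{-n_0}\beta'$ are not both in $J_g$, and this gap has length less than $1$. This bounds the length of $\beta'$ and proves (1).

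Applying (1) to a high iterate of a close pair shows that $\varphi$ is uniformly continuous for $d^u$. The same holds for $d^s$. Two close points of $X_f$ are joined, through their bracket in $X_f$, by a short stable arc and a short unstable arc. Hence $\varphi$ is uniformly continuous. So is $\varphi^{-1}$, and $\varphi$ extends to a conjugacy $h:K_f\to K_g$.

Transport along those short arcs identifies nearby directions, both for $f$ and for $g$. The action on directions therefore extends continuously. Finally, two distinct points of $K_f$ on a local leaf are limits of pairs in $X_f$ on common local leaves. Their images are distinct, so the pointing condition passes to the limit. Remark 2.2 finishes the proof. ∎

# 3. A complete conjugacy invariant

The objective of this chapter is the following statement. Together with Proposition 2.3, it proves Theorem B.

**Theorem 3.1.** *If $K_f\neq\emptyset$, every compatible ordered conjugacy $h:K_f\to K_g$ is induced by a conjugacy $S_f\to S_g$.*

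We extend $h$ first to the stable lamination, then to a neighborhood of the core, and finally to the basins. Compatibility is needed only in the last step.

## 3.1. Extension across the gaps

Each $s$-gap $\alpha$ of $f$ corresponds to an $s$-gap $h(\alpha)$ of $g$, with a correspondence of orientations. For small $r_0>0$, put
$$C_0=\{z\in W^s_f: r_0\le d(z,K_f)\le\Lambda r_0\},$$
where $\Lambda$ is a Lipschitz constant for $f^{\pm1}$. This is a compact subset of $B_f^-$. A point of $W^s_f\setminus K_f$ near $K_f$ reaches $C_0$ under backward iteration, after a time that tends to infinity as the point approaches $K_f$.

**Lemma 3.2.** *The map $h$ extends to a continuous equivariant map $\psi:W^s_f\to W^s_g$ that sends each gap $\alpha$ increasingly onto $h(\alpha)$. Off $K_f$, its derivative along leaves exists, is continuous, and does not vanish.*

*Proof.* **Local choices.** Let $x$ lie in a gap $\alpha$ with endpoint $k$. After iteration, $x$ lies in a box around $k$. Choose $a'\in h(\alpha)$ near $hk$. For $(a,b)\in W^s_f$ close to $x$, the formula
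$$(a,b)\longmapsto(a',hb)$$
continuously selects a point of the gap corresponding to that of $(a,b)$.

**Patching.** Cover $L_f^s$ by finitely many evenly covered sets carrying such choices. Extend the choices equivariantly and take a subordinate partition of unity. In the invariant metric, each gap is isometric to $\mathbb R$. We can therefore define $\psi_0(x)$ as the weighted barycenter of the chosen points in the corresponding gap.

By equivariance and uniform continuity, $h$ sends pairs at bounded stable distance to pairs at bounded stable distance. Consequently the local choices, and hence $\psi_0$, have this property:

$(*)$ If $x$ ranges over a compact subset of $W^s_f\setminus K_f$, and $k\in K_f$ is at bounded stable distance from $x$, then the image of $x$ is at bounded stable distance from $hk$.

In particular, the arcs joining the chosen points have locally bounded length, so they vary continuously. Thus $\psi_0$ is continuous.

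**Continuity at the core.** Every equivariant map satisfying $(*)$ extends continuously by $h$. Indeed, let $x$ be near $K_f$, with $f^{-n}x\in C_0$ and $n$ large. Choose $k\in K_f$ at bounded stable distance from $f^{-n}x$. Then $x$ is $d^s$-close to $f^nk$. By $(*)$, its image is $d^s$-close to $h(f^nk)$.

It follows that $\psi_0$ sends each end of a gap to the corresponding end. For the infinite end of a free separatrix, this follows directly from equivariance.

**Averaging.** Let $x\mapsto x+t$ be the unit speed flow along oriented gaps, for the invariant metric. Let $c(x,t)$ be the signed invariant distance from $\psi_0(x)$ to $\psi_0(x+t)$ along their gap. By $(*)$, this is a continuous additive cocycle on the compact orientation double cover of $L^s_f$. It tends to $+\infty$ at every point as $t\to+\infty$.

By compactness, there is $T_0$ such that $c(x,\cdot)$ exceeds $1$ before time $T_0$ for every $x$. Hence $c(x,t)\ge t/T_0-C$ for some constant $C$. Choose $T$ with $c(x,T)>0$ for all $x$, and set
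$$\psi(x)=\frac1T\int_{-T/2}^{T/2}\psi_0(x+t)\,dt.$$
This barycenter does not depend on the orientation. The map $\psi$ is continuous and equivariant, satisfies $(*)$, and has leafwise derivative $c(x-T/2,T)/T>0$. ∎

## 3.2. Extension to a neighborhood of the core

The map $\psi$ need not respect the holonomy of the unstable foliations. We therefore allow the stable coordinate of the extension to depend on both coordinates of the point.

**Lemma 3.3.** *For each $k\in K_f$ there is a continuous map $\Phi_k$, from a box around $k$ to $W^s_{\rm loc}(hk)$, with these properties.*

1. *It is strictly monotone in $a$. Moreover $\Phi_k(a,k)=\psi(a)$, and $\Phi_k(a,b)=h(a)$ when $a\in K_f$.*
2. *Near $k$, we have $\Phi_{fk}\circ f=g\circ\Phi_k$.*
3. *For $k'\in K_f$ near $k$ and $x$ near $k'$, the points $\Phi_k(x)$ and $\Phi_{k'}(x)$ lie on one unstable plaque.*

*Proof.* The map $\psi$ descends to a map $L_f^s\to T_g^-$. We extend it to a neighborhood of $L^s_f$, keeping a continuous derivative along $\mathcal F^s_f$. To do so, embed $T_g^-$ in Euclidean space. In each flow box, extend the leafwise derivative and the values on one transversal by Tietze's theorem, and integrate. Patch with a smooth partition of unity and retract to $T_g^-$.

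On a small neighborhood of $L_f^s$, the leafwise derivative of the extension remains transverse to $\mathcal F^u_g$. Let $\widetilde\psi$ be its equivariant lift extending $\psi$.

Iterating backward to $C_0$, or to its analogue for $g$, gives two comparisons of metrics.

* **(a)** Near $K_f$, an unstable plaque of small length $\varepsilon$ through a point of $W^s_f\setminus K_f$ has length $O(\varepsilon)$ in the invariant metric of $B_f^-$.
* **(b)** For a subarc of an $s$-gap of $g$ of invariant length at most $1$, the ratio of ordinary to invariant length tends to zero as one of its points approaches $K_g$.

Let $x$ be near $K_f$, and let $x'\in W^s_f$ be a close point on its unstable plaque. If $x'\in K_f$, set $\Phi(x;x')=h(x')$. Otherwise, (a) shows that $\widetilde\psi(x)$ is defined and is close to $\psi(x')$ in the invariant metric. Slide it along a short arc of $\mathcal F_g^u$, in that metric, to the gap through $\psi(x')$. Call the resulting point $\Phi(x;x')$. Finally, put
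$$\Phi_k(a,b)=\Phi\big((a,b);(a,k)\big).$$

The construction is equivariant, which gives (2). Continuity is clear where $a\notin K_f$. Where $a\in K_f$, it follows from (b) and Lemma 3.2.

Fix $b$. Transversality makes $\Phi_k(\cdot,b)$ strictly monotone on each gap. It sends that gap into the corresponding gap, and agrees with $h$ on $K_f$. Being continuous, it is strictly monotone on the whole plaque. This gives (1).

For (3), let $x',x''\in W^s_f$ be close to $x$ on its unstable plaque. If this plaque lies in $W^u_f$, the assertion holds because $h$ preserves local leaves. Otherwise, iterate the three points backward until $x'$ reaches $C_0$. They get closer at each step. If $r_0$ is small, the corresponding points $\Phi(x;x')$ and $\Phi(x;x'')$ remain near $K_g$ and close to each other throughout.

At the last step, these two points are joined by an arc of $\mathcal F^u_g$ through $\widetilde\psi(x)$. This arc is short in the invariant metric. It is also short in the ordinary metric, because it lies near the compact set $\psi(C_0)\subset B_g^-$. So the two points share a plaque. This property propagates forward one step at a time, since the points stay close to each other and to $K_g$. ∎

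**Proposition 3.4.** *There is a homeomorphism $H_0$ between neighborhoods of $K_f$ and $K_g$ that induces $h$ on points and directions, and satisfies $H_0f=gH_0$ near $K_f$.*

*Proof.* Apply Lemma 3.3 also to $h^{-1}$, with time reversed. We obtain maps $\Psi_k(a',b')$, from a box around $hk$ to $W^u_{\rm loc}(k)$, strictly monotone in $b'$. The maps
$$(a,b)\mapsto(\Phi_k(a,b),b),\qquad (a',b')\mapsto(a',\Psi_k(a',b'))$$
are continuous and injective. Each is therefore a homeomorphism onto a neighborhood of $(hk,k)$ in $W^s_{\rm loc}(hk)\times W^u_{\rm loc}(k)$. Composing the first with the inverse of the second gives a germ of homeomorphism $H_k$, characterized by
$$a'=\Phi_k(a,b),\qquad b=\Psi_k(a',b').\tag{2}$$

These equations say that $y=H_k(x)$ lies on the unstable plaque of $\Phi_k(x)$, and that $x$ lies on the stable plaque of $\Psi_k(y)$. By Lemma 3.3(3), the germs agree for nearby $k$. By parts (1) and (2) of that lemma, they induce $h$ and are equivariant. They glue to a local homeomorphism near $K_f$. It is injective on the compact set $K_f$, hence on a smaller neighborhood. ∎

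## 3.3. Extension to the basins

*Proof of Theorem 3.1.* Near a point of $W^u_f\setminus K_f$, consider the germ $g^nH_0f^{-n}$ for large $n$. These germs are equivariant. They descend to a germ of homeomorphism along $L^u_f$ that maps $L^u_f$ bijectively onto $L^u_g$.

Represent this germ by an embedding of a compact subsurface neighborhood of $L^u_f$, every component of which meets $L_f^u$. Let $V\subset B^+_f$ be the preimage of this neighborhood, and let $j:V\to B_g^+$ be the equivariant embedding given by the germs. By Lemma 1.2(3), every component of $V$ contains a free separatrix.

Cut $B_f^+$ along the free separatrices, and let $Z$ be one of the resulting closed strips. Every component of $V\cap Z$ reaches a side of $Z$. Each component of $\partial V$ in $Z$ is a circle or a line.

* A circle bounds a disc whose interior misses $V$, since a component of $V$ inside it could not reach a side.
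* A line is invariant under a power of $f$, so it separates the two sides. The part of $V$ bordering it must reach a side without crossing another line. As $V$ contains a neighborhood of both sides, there are either no lines or exactly two. In the latter case they bound a middle strip whose interior misses $V$.

The same description holds for $j(V)$. Since $h$ preserves adjacency, $j$ sends the two sides of $Z$ to the two sides of one strip $Z'$. It therefore maps $V\cap Z$ onto $j(V)\cap Z'$, matching circles with circles and lines with lines.

The discs are permuted freely by $f$. Extend $j$ over one disc in each orbit by the Schoenflies theorem, and over the others by equivariance.

The stabilizer of a middle strip is generated by some $f^m$. Both $m$ and whether $f^m$ exchanges the sides are determined by the action on sided separatrices, so they agree with the corresponding data for $g$. Identify both middle strips with $\mathbb R\times[-1,1]$, with generator $(s,t)\mapsto(s+1,\pm t)$. On the boundary lines, $j$ is given by increasing homeomorphisms $j_+,j_-$ of $\mathbb R$. The formula
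$$(s,t)\longmapsto\left(\tfrac{1+t}2\,j_+(s)+\tfrac{1-t}2\,j_-(s),\ t\right)$$
is an equivariant homeomorphic extension. Propagate it along the orbit of the strip.

By Lemma 1.3 we now have a conjugacy $H:B_f^+\to B_g^+$. It extends over the sinks by cocompactness. On $W^s_f$, set $H=g^{-n}H_0f^n$ for large $n$. This is an equivariant bijection onto $W^s_g$.

We claim that $H=H_0$ near $K_f$. This is clear on $W^s_f$. Let $x_n\in B_f^+$ converge to a point of $K_f$, and apply Lemma 1.1 with a small neighborhood $U$ on which $H_0$ is equivariant. For $T$ and $n$ large, the orbit of $x_n$ stays in $U$ from time $0$ to time $t_n-T$. At that time it is close to $f^{-T}y$, near which $H=j=H_0$. Equivariance gives $H(x_n)=H_0(x_n)$. Every such sequence has a subsequence to which this applies, so the claim follows.

Thus $H$ is a local homeomorphism near $K_f$, and by equivariance near $W^s_f$. It is therefore a homeomorphism between the complements of the sources. It extends to their end compactifications, which are $S_f$ and $S_g$. ∎

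# 4. The realization problem

We show that being a Smale diffeomorphism has a finite certificate. From now on, norms and distances come from $\mathbb R^d$. Semialgebraic sets are defined over the real algebraic numbers. First-order statements about them are decidable by Tarski's theorem [BPR].

**Definition 4.1.** A *certificate* for $f$ consists of disjoint compact semialgebraic sets $D^+,D^-\subset S$ and positive integers $k,n$ such that:

* $f^{\pm1}(D^\pm)\subset\operatorname{int}D^\pm$, and $\|Df^{\pm k}\|<1$ on $D^\pm$;
* whenever $f^tx\notin\operatorname{int}(D^+\cup D^-)$ for all $|t|\le n$, both $\|D_xf^k\|$ and $\|D_xf^{-k}\|$ exceed $1$, and
$$\max\{|Df^kv|,|Df^{-k}v|\}>2|v|\qquad\text{for all }0\ne v\in T_xS.$$

**Proposition 4.2.** *A $C^1$ diffeomorphism is Smale if and only if it has a certificate. In that case, $K$ consists of the orbits avoiding $\operatorname{int}(D^+\cup D^-)$. Moreover, $Df^k|_{E^s}$ and $Df^{-k}|_{E^u}$ have norm at most $1/2$.*

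*Proof.* If $f$ is Smale, take small discs around the sinks and sources. Take $k$ large enough that the inequalities hold on these discs and on $K$, and then take $n$ large.

Conversely, suppose a certificate is given. Uniform contraction places $D^+$ in the basins of finitely many sinks, and similarly for $D^-$. Let $K'$ be the set of orbits avoiding the interiors of $D^\pm$. For a nonzero vector $v$ over $K'$, put $a_i=|Df^{ik}v|$. The certificate gives
$$a_i\ge a_{i-1}\quad\Longrightarrow\quad a_{i+1}>2a_i,\tag{3}$$
together with the time-reversed implication.

Let $E^s_x$ be the space of vectors with bounded forward orbit. It is a proper subspace, by (3) and $\|D_xf^k\|>1$. To see that it is nonzero, choose at $f^{ik}x$ a vector lengthened by $Df^{-k}$. Pull it back to $x$, normalize it, and take a limit as $i\to\infty$. By the reverse of (3), the limit lies in $E^s_x$.

For a nonzero vector in $E^s_x$, (3) forces the whole sequence $(a_i)$ to decrease. Hence $a_{i-1}>2a_i$. The same argument constructs $E^u$, and the two lines are distinct. So $K'$ is hyperbolic of saddle type, with the stated rates.

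The chain recurrent set lies in the union of $K'$ with the sinks and sources just found. It is hyperbolic, which implies Axiom A [FS]. Stable and unstable curves meet only in $K'$, where they are transverse. Thus $f$ is Smale and $K'=K$. ∎

For a presented diffeomorphism, the conditions of Definition 4.1 are decidable. Hence **the presentations of Smale diffeomorphisms can be enumerated**, and a certificate can be found for each.

# 5. Some computations

In this chapter $f$ is a presented Smale diffeomorphism. We show that its web can be computed.

## 5.1. Constants and periodic points

**Lemma 5.1.** *One can compute rational numbers $L\ge1$ and $r>0$ with the following properties, for all $0<\delta\le r$.*

1. *A subset of $K$ of diameter at most $r$ lies in a chart in which its local stable and unstable leaves are horizontal and vertical graphs. Each horizontal graph meets each vertical one once. The tangent to a leaf turns by less than $1/10$ within length $Lr$ of a point of $K$.*
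2. *If the forward orbits of $x,y\in K$ stay $\delta$-close, then $x,y$ are joined by a stable arc of length at most $L\delta$. The same holds with time reversed. If their full orbits stay $r$-close, then $x=y$.*
3. *Every $\delta$-pseudo-orbit in $K$ is $L\delta$-shadowed by an orbit in $K$.*

*Proof.* These are the local stable manifold theorem, expansivity and shadowing, with their constants made explicit. A certificate gives the hyperbolicity rates. Bounds on the first two derivatives of $f^{\pm k}$ and on the curvature of $S$ are computable. They give a lower bound for the angle between $E^s$ and $E^u$, and a modulus of continuity for these bundles.

The graph transform [KH, §6.2 and §6.4] uses only these data, and gives (1) and (2). Bowen's construction by successive brackets [Bo, Proposition 3.6] gives (3), with $L$ bounded by a geometric series. It stays in $K$ because $K$ is closed under brackets. After fixing $L$, decrease $r$ as necessary. ∎

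**Lemma 5.2.** *An admissible $N$ can be computed.*

*Proof.* Cover $S$ by $\nu$ sets of diameter at most $r/(2L)$. By the three-point argument of Lemma 1.2, each contains at most two origins of free unstable separatrices. These origins form an invariant set, so their periods are at most $2\nu$. The same holds for free stable separatrices.

Among $\nu+1$ consecutive points of an orbit in a basic piece $\Omega\subset K$, two lie in the same set. Shadowing the resulting periodic pseudo-orbit gives a periodic point $q$ of period at most $\nu$, within distance $r$ of $\Omega$. By Lemma 5.1(1), $W^s(q)$ meets $W^u(\Omega)$ and $W^u(q)$ meets $W^s(\Omega)$. Smale diffeomorphisms have no cycles, so $q\in\Omega$. Thus $N=2\nu$ is admissible. ∎

Fix an admissible $N$. The points of $P$ are isolated solutions of semialgebraic conditions, so they can be computed. Choose $m$ such that $F=f^m$ fixes every point of $P$ and every direction there.

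## 5.2. Intersections of separatrices

The graph transform computes the local leaves of $P$ to any $C^1$ precision. Iteration then computes any compact arc of their leaves. All intersections between stable and unstable arcs are transverse. Subdivision and Newton's method therefore give a finite list of certified intersections, each in an isolating neighborhood. The list contains all intersections of the given arcs, and possibly some just beyond their endpoints.

**Lemma 5.3.** *One can decide whether an unstable separatrix $\sigma^u$ of $q\in P$ meets a stable separatrix $\sigma^s$ of $p\in P$.*

*Proof.* It suffices to compute compact arcs that contain an intersection if any exists. Let $\Lambda$ bound $\|DF^{\pm1}\|$. Choose $\eta$ so small that the initial arc of $\sigma^u$ of length $\Lambda\eta$ is local and stays $r/2$-close to the orbit of $q$ in backward time. Require the corresponding property for $\sigma^s$. Partition $S$ into $\nu$ sets of diameter at most $\delta=\eta/(10L)$.

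Suppose $x\in\sigma^u\cap\sigma^s$. After applying a power of $F$, its distance from $q$ along $\sigma^u$ lies in $[\eta,\Lambda\eta]$. Let $n\ge0$ be least such that $F^nx$ is within length $\Lambda\eta$ of $p$ along $\sigma^s$. If $n=0$, we are done. Otherwise that length is at least $\eta$.

Shorten the sequence $x,Fx,\dots,F^nx$ as follows. Jump from the current term to the last term in the same set of the partition. Stop if this is $F^nx$; otherwise apply $F$ and repeat. This uses $n'\le\nu$ applications of $F$. Adding the past of $x$ and the future of $F^nx$ gives a $\delta$-pseudo-orbit of $f$ in $K$.

Let $y$ be its shadow. By Lemma 5.1(2), $y$ is within length $Lr$ of $q$ on $W^u(q)$. It is within $\eta/5$ of $x$, so it lies on $\sigma^u$. Likewise $F^{n'}y$ lies on $\sigma^s$, within length $Lr$ of $p$. Since $n'\le\nu$, this gives the required arcs. ∎

**Lemma 5.4.** *The set $X$ can be enumerated. Equality, the action of $f$, order and transport along leaves, and adjacency are all computable.*

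*Proof.* Enumerate the intersections of longer and longer arcs, remembering the leaves of each point. Isolating neighborhoods decide equality. Distinct points on a leaf can then be ordered by approximation. Transport is computed by following a normal vector along a compact arc.

Lemma 5.3 identifies the free separatrices. For each free unstable separatrix, iterate a fundamental arc until it lies in a small trapping disc around a sink. By Sard's theorem, we can choose these discs with boundaries transverse to the separatrices, and this can be verified on compact arcs. The last crossings with the boundary of a disc give the cyclic order of the separatrices at its sink. Transporting sides to these crossings gives adjacency. ∎

## 5.3. The rank of an intersection

Let $x\in X\setminus P$ lie on separatrices $\sigma^s$ and $\sigma^u$, with origins $p$ and $q$. Its *rank* is
$$\rho(x)=\#\big([p,x]^s\cap[q,x]^u\big).$$
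The rank is finite and computable. It is preserved by $f$ and by isomorphisms of webs.

**Lemma 5.5.** *For every $c$, there are finitely many $F$-orbits of points of rank at most $c$, and representatives can be computed.*

*Proof.* For each pair of separatrices that meet, find $x_0\in\sigma^s\cap\sigma^u$. Every other intersection has an $F$-iterate $x$ in $[Fx_0,x_0]^s$. Then $F^ix_0\in[p,x]^s$ for all $i\ge1$. If $x$ lies beyond $F^cx_0$ on $\sigma^u$, the points $Fx_0,\dots,F^cx_0,x$ show that $\rho(x)>c$. Hence the required representatives lie in the computable finite set
$$[Fx_0,x_0]^s\cap[q,F^cx_0]^u.\qquad∎$$

# 6. The equivalence problem

Let $f,g$ be presented Smale diffeomorphisms with non-empty cores. Compute $N,m,L,r$ valid for both, and put $F=f^m$ and $G=g^m$. We construct two procedures, exactly one of which halts.

## 6.1. Detecting non-conjugacy

**Proposition 6.1.** *There is a procedure that halts if and only if the webs of $f$ and $g$ are not isomorphic.*

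*Proof.* On $X\setminus P$, consider the equivalence relation generated by sharing a separatrix and by belonging to the same orbit. Call its classes *clusters*. There are finitely many, and Lemma 5.3 computes them. An isomorphism of webs matches the clusters bijectively.

Consider the map that acts as a power of $G$ on one cluster of $X_g$ and as the identity elsewhere. It commutes with $g$. It preserves order and transport on each separatrix, and fixes all directions at $P_g$. It is therefore an automorphism of the web, which we call a *twist*.

Choose a point $x_i$ in each cluster of $X_f$. If $\varphi$ is an isomorphism, then $\varphi x_i$ has the same rank as $x_i$. By Lemma 5.5, after composing with twists, the tuple $(\varphi x_i)_i$ belongs to a computable finite list. We treat each tuple separately, discarding those that do not contain exactly one point of each cluster of $X_g$.

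Given the tuple, we can compute a finite set of possible values of $\varphi x$ for every $x\in X_f$. This is clear on $P_f$. It holds at the points $x_i$, and passes from $x$ to $f^{\pm1}x$ by equivariance. If $y$ shares a separatrix with $x$, compute $a$ such that $y$ lies between $F^ax$ and $F^{a+1}x$. Then $\varphi y$ lies between $G^a\varphi x$ and $G^{a+1}\varphi x$, and has rank $\rho(y)$. Lemma 5.5 leaves a computable finite set of possibilities. These steps reach every point of every cluster. The same argument applies to $\varphi^{-1}$.

Thus the possible pairs $(\varphi,\varphi^{-1})$, with their actions on directions, lie in a computable product of finite sets. Each requirement in Definition 2.1 concerns finitely many coordinates, and is decidable by Lemma 5.4. So is each instance of the requirement that the two maps be inverse. By compactness of the product, these requirements are inconsistent if and only if finitely many of them are. Search for such an inconsistency for each tuple, and halt when all tuples have been excluded. ∎

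## 6.2. Detecting conjugacy

Call a compact set *effective* if it is the intersection of a computable decreasing sequence of compact semialgebraic sets. If a computable continuous function is positive on an effective set, this can be verified in finite time: it is already positive on some term of the sequence.

By Proposition 4.2, the core is effective. So is the set of unit stable vectors, described over $K$ by $|Df^{ik}v|\le1$ for all $i\ge0$. The same holds for unit unstable vectors.

**Proposition 6.2.** *There is a procedure that halts if and only if there is a compatible ordered conjugacy $K_f\to K_g$.*

*Proof.* Put $\gamma=r/(4L+2)$. Enumerate all candidates consisting of:

* rational polynomial maps $R,R'$ between the two ambient spaces, one in each direction;
* finite sets $Y\subset X_g$ and $Y'\subset X_f$;
* a rational number $0<\delta\le r$;
* a matrix $A(x)$ of rational polynomials.

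Run the following tests on all candidates in parallel, and halt when one candidate passes them all. The first four tests are strict inequalities on effective sets.

**Test 1: equivariant maps.** Verify that for each $x\in K_f$ there is $y\in Y$ with
$$|Rx-y|<\gamma,\qquad |Rfx-gy|<\gamma.$$
Choosing such points along the orbit of $x$ gives a $2\gamma$-pseudo-orbit in $K_g$. By Lemma 5.1, there is a unique $h(x)\in K_g$ satisfying
$$|g^th(x)-Rf^tx|\le r/2\qquad\text{for all }t\in\mathbb Z.\tag{4}$$
The map $h$ is equivariant. Its graph is effective by (4), and in particular $h$ is continuous. Construct $h':K_g\to K_f$ in the same way from $R',Y'$.

**Test 2: invertibility.** Verify $|h'hx-x|<r$ on $K_f$ and $|hh'y-y|<r$ on $K_g$. By equivariance and expansivity, $h'=h^{-1}$. Verify also that $|hx-hx'|<r$ whenever $|x-x'|\le\delta$.

**Test 3: directions.** For unit vectors $e\in E^u_x$ and $e'\in E^u_{hx}$, verify
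$$\langle A(x)e,e'\rangle\,\langle A(fx)Df\,e,\,Dg\,e'\rangle>0.$$
Do the same for stable vectors. Sending $e$ to the vector $e'$ with $\langle A(x)e,e'\rangle>0$ then defines a continuous equivariant action on directions.

**Test 4: order.** Let $\Lambda$ be a Lipschitz constant for $f^{\pm1}$. Let $Z$ be the effective set of pairs $(x,x')\in K_f^2$ such that
$$|f^{-t}x-f^{-t}x'|\le\delta\ \text{ for all }t\ge0,\qquad |x-x'|\ge\delta/\Lambda.$$
Every pair of distinct points of $K_f$ on an unstable leaf has an iterate in $Z$. Indeed, take the iterate just before their distance first exceeds $\delta$.

By Test 2 and Lemma 5.1, a pair in $Z$ and its image under $h$ lie on nearly straight local unstable leaves. The pointing condition on $Z$ is therefore
$$\langle A(x)e,e'\rangle\,\langle e,x'-x\rangle\,\langle e',hx'-hx\rangle>0$$
for all unit $e\in E^u_x$ and $e'\in E^u_{hx}$. Verify this and its stable counterpart. By Remark 2.2, $h$ is then an ordered conjugacy.

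**Test 5: adjacency.** Compute $h$ on $P_f$, by using (4) to eliminate the incorrect values in $P_g$. Compute its action on the directions there from $A$. Check adjacency by Lemma 5.4.

A candidate passing all five tests gives a compatible ordered conjugacy. Conversely, suppose such a conjugacy $h$ exists. Choose $R,R'$ approximating $h,h^{-1}$ on the cores, and choose $Y,Y'$ sufficiently dense. Test 1 then succeeds, and (4) recovers $h$. Choose $\delta$ by uniform continuity. Finally, let $A$ approximate the continuous matrix field that sends each direction to its image and vanishes on the normal space of $S_f$. This candidate passes every test. ∎

## 6.3. The classification

*Proof of Theorem A.* Compute a common admissible $N$ and the sets $P_f,P_g$. A core is empty exactly when the corresponding set $P$ is empty. If just one core is empty, the maps are not conjugate.

If a core is empty, the basins of the sinks partition the connected complement of the sources. There is then one sink, and likewise one source. The map is a north–south diffeomorphism of the sphere, conjugate to $z\mapsto z/2$ or to $z\mapsto\bar z/2$ according to the sign of the determinant at the sink. Both models commute with a reflection, so the answer is the same for oriented conjugacy.

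If both cores are non-empty, run the procedures of Propositions 6.1 and 6.2 simultaneously. By Proposition 2.3 and Theorem 3.1, the first halts exactly when $f,g$ are not conjugate, and the second exactly when they are.

For oriented conjugacy, add to both procedures the requirement that the action on directions preserve the orientation of a pair $(e^s,e^u)$ at one point of $P_f$. A conjugacy of connected surfaces preserves orientation exactly when this holds. Twists do not affect the requirement. ∎

*Proof of Theorem C.* Enumerate the presentations of Smale diffeomorphisms by Proposition 4.2. Using Theorem A, discard each one that is conjugate to an earlier one. This gives the list. The index of a presented diffeomorphism is found by comparing it with $f_1,f_2,\dots$ in turn.

Now let $g_i$ be presented diffeomorphisms of $S$ with $d_{C^1}(g_i,f)\le2^{-i}$. Call a certificate for $g_i$ *$\eta$-robust* if its conditions remain true when the point and derivative at each step of each orbit segment involved are perturbed by at most $\eta$. We also require the perturbed derivatives to be invertible. Only finitely many steps occur, so this is a first-order condition.

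The path
$$s\longmapsto\pi_S\big((1-s)g_i+sf\big)$$
is defined for large $i$, and stays within $C^1$ distance $c\,2^{-i}$ of $g_i$, for a computable constant $c$. Search for such an $i$ and an $\eta$-robust certificate for $g_i$ with $\eta>c\,2^{-i}$. The search ends, because $f$ has a certificate, and its strict inequalities hold with a uniform margin for all large $i$.

Every map on this path is a local diffeomorphism homotopic to a diffeomorphism, hence a diffeomorphism. It is Smale by Proposition 4.2. By structural stability, the conjugacy class is constant along the path. The index of $f$ is therefore the index of $g_i$, which we can compute. ∎
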